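# Modules of semisimple groups with normal closures of all maximal torus orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuyumzhiyan and Bogdanov–Kuyumzhiyan classified the simple modules of simple groups in which every maximal torus orbit has normal closure. We remove both simplicity assumptions and classify all such modules of all semisimple groups. The answer includes two infinite families with arbitrarily many simple factors, indexed by trees and by cycles. We also classify the simple modules with this property for all connected reductive groups.

## 1. Results

The field $\Bbbk$ is algebraically closed of characteristic zero. Modules are rational and finite-dimensional, and semisimple groups are taken connected and simply connected. Let $T$ be a maximal torus of $G$. Call a $G$-module $V$ *normal* if $\overline{Tv}$ is normal for every $v\in V$.

A finite set $M\subset\mathbb Q^d$ is *saturated* if $\mathbb Z_{\ge0}M=\mathbb ZM\cap\mathbb Q_{\ge0}M$. It is *hereditarily normal* (HN) if all its subsets are saturated. A module is normal if and only if its set of weights is HN [2, §1].

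The best previous result is the following. By a *standard* module we mean the vector module of $\mathrm{Spin}_n$ or the $2n$-dimensional module of $\mathrm{Sp}_{2n}$.

**Theorem 0** (Kuyumzhiyan [1, 2], Bogdanov–Kuyumzhiyan [3]; adjoint modules by Morand [4]). *Up to automorphisms, the nontrivial normal simple modules of simple groups are:*

- *$\Bbbk^n$ and the adjoint module of $\mathrm{SL}_n$;*
- *$\mathrm{Sym}^3\Bbbk^2$, $\mathrm{Sym}^4\Bbbk^2$, $\mathrm{Sym}^2\Bbbk^3$, $\Lambda^2\Bbbk^5$, $\Lambda^2\Bbbk^6$, $\Lambda^3\Bbbk^6$;*
- *the standard modules;*
- *the spin or half-spin modules of $\mathrm{Spin}_n$ for $n=5,7,8,9,10,12$;*
- *the adjoint modules of $\mathrm{Spin}_5$ and $\mathrm{Spin}_8$;*
- *the second fundamental modules of $\mathrm{Sp}_6$ and $\mathrm{Sp}_8$;*
- *the 7-dimensional module of $G_2$ and the 26-dimensional module of $F_4$.*

Call $(G,V)$ *indecomposable* if no simple factor acts trivially and the pair is not an outer sum $(G_1\times G_2,V_1\oplus V_2)$ with both $G_i$ nontrivial. An outer sum is normal exactly when both parts are, so it suffices to treat indecomposable pairs.

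The letters $P,P',P_v,\dots$ denote the 2-dimensional modules of factors $\mathrm{SL}_2$. For $n\ge3$, let $U_n$ be the vector module of $\mathrm{Spin}_n$. Let $S_n$ be its spin module, which for even $n$ means the sum of the two half-spin modules. Thus
$$S_3=P,\quad U_3=\mathrm{Sym}^2P,\quad S_4=P\oplus P',\quad U_4=P\otimes P'.$$
Let $S(n_1,\dots,n_k)=S_{n_1}\otimes\dots\otimes S_{n_k}$. It is a module of the group $\prod\mathrm{Spin}_{n_i}$, whose rank is $r=\sum\lfloor n_i/2\rfloor$.

**Theorem 1.** *Let $G$ be semisimple and $(G,V)$ indecomposable. Then $V$ is normal if and only if, after an automorphism of $G$, all its nontrivial simple summands occur in a single module of the following list.*

**(A) Spin modules.** The module $S(n_1,\dots,n_k)\oplus U_{n_1}\oplus\dots\oplus U_{n_k}$ with $r\le4$. If $r=4$ and $n_1=3$, also the module obtained by replacing one $U_{n_j}$, $j\ne1$, by $S_{n_1}$.

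**(B) Trees.** Start from a module (A) with $r\le3$, and call the factors with $n_i=3$ *active*. Any number of times, choose an active factor, with 2-dimensional module $P$, and do one of the following.

- (B1) Add a factor $\mathrm{Sp}_{2n}$ ($n\ge1$) or $\mathrm{Spin}_{2n}$ ($n\ge3$), with standard module $U$, and the summand $P\otimes U$.
- (B2) Add two factors $\mathrm{SL}_2$ and the summands $P\otimes P'\otimes P''$ and $\mathrm{Sym}^2P'$. The factor of $P'$ also becomes active.
- (B3) Only if $r=1$ and the chosen factor is the initial one: add a factor $\mathrm{Spin}_{2n+1}$ ($n\ge1$) and the summand $P\otimes U_{2n+1}$.

**(C) Necklaces.** For $k\ge3$, with indices modulo $k$, the $\mathrm{SL}_2^{2k}$-module
$$P_1\oplus\bigoplus_{i=1}^k\big((P_{i-1}\otimes P_i\otimes P'_i)\oplus\mathrm{Sym}^2P_i\big).$$

**(D) Half-spin modules.** A half-spin module of $\mathrm{Spin}_{10}$, or its restriction to $\mathrm{Spin}_4\times\mathrm{Spin}_6$. A half-spin module of $\mathrm{Spin}_{12}$, or its restriction to $\mathrm{Spin}_4\times\mathrm{Spin}_8$, $\mathrm{Spin}_6^2$ or $\mathrm{Spin}_4^3$.

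**(E) The modules below.** Numbers denote simple modules by their dimension, and pairs denote tensor products.

| Group | Modules |
|---|---|
| $\mathrm{SL}_n$, $n\ge3$ | $\Bbbk^n\oplus(\Bbbk^n)^*$; adjoint |
| $\mathrm{Spin}_n$, $n\ge10$; $\mathrm{Sp}_{2n}$, $n\ge3$ | standard |
| $\mathrm{SL}_2$ | $2+3+5$; $2+4$ |
| $\mathrm{SL}_3$ | $\mathrm{Sym}^2\Bbbk^3\oplus(\Bbbk^3)^*$ |
| $\mathrm{SL}_5$ | $\Lambda^2\oplus\Lambda^4$ |
| $\mathrm{SL}_6$ | $\Lambda^2\oplus\Lambda^4$; $\Lambda^3$ |
| $\mathrm{Spin}_5$ | $5+10$ |
| $\mathrm{Sp}_6,\ \mathrm{Sp}_8,\ \mathrm{Spin}_8,\ G_2,\ F_4$ | $\Lambda^2_0,\ \Lambda^2_0,\ 28,\ 7,\ 26$ respectively |
| $\mathrm{SL}_2\times\mathrm{SL}_2$ | $(3,2)+(3,1)+(2,1)+(1,2)$; $(3,3)+(3,1)+(2,1)+(1,3)$ |
| $\mathrm{SL}_2\times\mathrm{SL}_3$ | $(2,3)+(2,1)+(1,3^*)$ |
| $\mathrm{SL}_3\times\mathrm{SL}_3$ | $(3,3)+(3^*,3^*)+(8,1)$ |
| $\mathrm{SL}_2\times\mathrm{SL}_4$ | $(2,6)+(1,15)$ |
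| $\mathrm{SL}_2\times\mathrm{Sp}_6$ | $(2,6)+(1,\Lambda^2_0)$ |

Here $\Lambda_0^2$ is the second fundamental module.

**Theorem 2.** *Let $V$ be a simple module of a connected reductive group. The lists below describe $V$ as a module of the derived group, up to automorphisms and ignoring factors that act trivially.*

*(a) If the connected centre acts nontrivially, then $V$ is normal if and only if it is one of:*

- *$\Bbbk^m\otimes\Bbbk^n$ for $\mathrm{SL}_m\times\mathrm{SL}_n$, $m,n\ge1$;*
- *a standard module;*
- *$S(3,3,3)$, $S(3,5)$, $S(7)$, $\Lambda^2\Bbbk^5$, $\Lambda^2\Bbbk^6$, or a half-spin module of $\mathrm{Spin}_{10}$.*

*Equivalently, these are the simple modules in which all torus orbit closures in $\mathbb P(V)$ are projectively normal.*

*(b) If the connected centre acts trivially and at least two simple factors act, then $V$ is normal if and only if it is one of:*

- *$P\otimes U$ with $U$ standard;*
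- *$S(n_1,\dots,n_k)$ with all $n_i$ odd and $r\le4$;*
- *$\mathrm{Sym}^2P\otimes\mathrm{Sym}^2P'$;*
- *$\Bbbk^m\otimes\Bbbk^n$ for $\mathrm{SL}_m\times\mathrm{SL}_n$ with $(m,n)=(2,3),(2,4),(3,3),(4,4)$.*

The proofs use Theorem 0 and standard facts about weights, and need no further computer calculation. Section 3 proves Theorem 2(a) and the necessity in 2(b). Section 4 proves sufficiency in Theorem 1, which includes sufficiency in 2(b). Sections 5–7 prove necessity in Theorem 1.

## 2. Circuits

A *circuit* is a minimal linearly dependent set. Up to sign, it has a unique relation with coprime integer coefficients. The circuit is *bad* if this relation has a coefficient $\ge2$ and a coefficient $\le-2$.

The next criterion is known for homogeneous configurations; see [5, Lemma 2.4 and Corollary 2.9] and the references there. We need it for cones that contain lines, so we give a proof.

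**Lemma 2.1.** *A finite set $M$ is HN if and only if it has no bad circuit.*

*Proof.* The semigroup algebra of a bad circuit defines a hypersurface $z^a=z^b$ with $z_1^2\mid z^a$ and $z_2^2\mid z^b$. It is singular along the divisor $z_1=z_2=0$, so it is not normal.

Conversely, suppose $M$ has no bad circuit. Subsets inherit this hypothesis, so it suffices to show that $M$ is saturated. Let $L$ be the largest linear subspace in $\mathbb Q_{\ge0}M$, and put $F=M\cap L$. Then $\mathbb Q_{\ge0}F=L$, so $\mathbb Z_{\ge0}F=\mathbb ZF$. Fix a basis $B_0\subset F$ of $L$.

Let $x\in\mathbb ZM\cap\mathbb Q_{\ge0}M$. By Carathéodory's theorem, some $B\subset M$ is a basis of $\mathbb QM/L$ with $x\equiv\sum_{b\in B}x_bb$ and all $x_b\ge0$. Choose such a $B$ with $|\det B|$ minimal. For $v\in M\setminus(F\cup B)$, write the primitive relation
$$dv=\sum_{b\in B\cup B_0}c_bb,\qquad d\ge1.$$

Suppose $d\ge2$. Then all $c_b\le1$. Since $v\notin L$, some $b\in B$ has $c_b=1$. Among these choose $b_0$ with $x_{b_0}$ minimal. Then
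$$x\equiv dx_{b_0}v+\sum_{b\in B\setminus b_0}(x_b-x_{b_0}c_b)b\pmod L$$
has nonnegative coefficients. Replacing $b_0$ by $v$ divides $|\det B|$ by $d$, a contradiction.

Hence $M\subset\mathbb ZB+\mathbb ZF$, and so $x\in\mathbb Z_{\ge0}B+\mathbb ZF\subset\mathbb Z_{\ge0}M$. ∎

**Corollary 2.2.** *If $M$ is HN and $v\in M$, the image of $M$ modulo $\mathbb Qv$ is HN.*

*Proof.* A circuit of the image lifts to a circuit of $M$, possibly after adding $v$. Its coefficients are multiplied by a common nonzero integer. ∎

**Conventions.** In a relation, square brackets enclose the vectors of the circuit. Thus $2[e]$ and $[2e]$ are different terms. In each case the vectors form a circuit because deleting one of them leaves an independent set.

A coefficient is *large* if its absolute value is at least 2. Suppose a circuit has two large coefficients, and the negative of one of these two vectors lies in $M$. After a sign change, $M$ has a bad circuit, so we call such relations bad too. In particular, a set $M=-M$ is HN if and only if each circuit has at most one large coefficient.

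We use the following weight sets:

- $\Delta_n=\{t_1,\dots,t_n\}$ with $\sum t_i=0$ (we write $s_j$ for a second copy);
- $O_n=\{\pm f_1,\dots,\pm f_n\}$ and $O_n^0=O_n\cup\{0\}$;
- $J(n,k)$, the weights of $\Lambda^k\Bbbk^n$;
- $H_n\subset\{\pm1\}^n$, the vectors with an even number of minus signs.

Note that $O_2\cong\Delta_2^2$ and $O_3\cong J(4,2)$.

## 3. Simple modules

Call $M$ *affinely normal* (AN) if $M\times\{1\}$ is HN. This property is invariant under affine isomorphisms. A subset of an HN set that lies in an affine hyperplane missing $0$ is AN.

### Proof of Theorem 2(a)

We must find the simple modules of semisimple groups whose weight set $M$ is AN.

Suppose first that some root string has at least three weights. It cannot have four, since $2[p]+[p+3\alpha]=3[p+\alpha]$ is bad. So it is $p-\alpha,p,p+\alpha$ with $p\perp\alpha$. The bad relation
$$[p+\alpha]-[p-\alpha]-2[q+\alpha]+2[q]=0\tag{1}$$
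shows that all weights off this line are orthogonal to $\alpha$. Hence only one simple factor acts. Every nonzero Weyl orbit then spans the space, so every nonzero orbit in $M$ contains $p\pm\alpha$. As $p$ is shorter than $p\pm\alpha$, we get $p=0$. Thus $M=O_n^0$, and the module is $U_{2n+1}$.

Otherwise the module is minuscule. By the list of minuscule weights, $M$ is a product of simplices $\Delta_n$ and of sets of the following kinds:

- $O_n$ with $n\ge3$;
- $J(n,k)$ with $2\le k\le n-2$;
- $H_n$ with $n\ge5$;
- the 27 weights of $E_6$ or the 56 weights of $E_7$.

Each of these contains an affine copy of $O_3$. The following affine circuits are bad.

- In $\Delta_2\times O_3$:
$$[t_1+f_1]+[t_1-f_1]-2[t_1+f_2]+2[t_2+f_2]-[t_2+f_3]-[t_2-f_3]=0.$$
- In $\Delta_3\times O_2$:
$$[t_1+f_1]-[t_1-f_1]-2[t_2+f_1]+2[t_2+f_2]-[t_3+f_2]+[t_3-f_2]=0.$$
- In $\Delta_2^4\cong\{0,1\}^4$:
$$2[1000]+[0110]+[0001]=2[0000]+[1101]+[1010].$$
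- In $J(7,2)$, writing $ij$ for $t_i+t_j$:
$$[12]+[13]-[23]-2[14]+2[45]-[56]-[57]+[67]=0.$$
- The 27 weights of $E_6$ are affinely the classes of the lines on a cubic surface: $E_i$, $L-E_i-E_j$, and $Q_j=2L-\sum_{i\ne j}E_i$. They satisfy
$$3[E_3]+[Q_4]+[Q_5]+[Q_6]=2[Q_3]+2[L-E_1-E_2]+[E_1]+[E_2].$$

For $3\le k\le n-3$, the set $J(n,k)$ contains an affine copy of $\Delta_2\times O_3$. For $n\ge6$, the set $H_n$ contains one of $J(6,3)$. The 56 weights contain one of the 27 weights. This leaves
$$\Delta_m\times\Delta_n,\quad\Delta_2^3,\quad O_n,\quad O_n^0,\quad J(5,2),\quad J(6,2),\quad H_5.$$

All of these are AN. The affine circuits of $\Delta_m\times\Delta_n$ are the cycles of a complete bipartite graph, with coefficients $\pm1$. Those of $O_n^0$ are $[f_i]+[-f_i]=[f_j]+[-f_j]$ and $[f_i]+[-f_i]=2[0]$. Finally, $\Delta_2^3$, $J(6,2)\supset J(5,2)$ and $H_5$ are sections of $\Delta_2^4$ or $H_6$ by hyperplanes missing $0$. These two sets are HN by Theorem 0. ∎

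### Necessity in Theorem 2(b)

Let $M$ be HN and a product of at least two nontrivial weight sets. Every proper subproduct is AN. So is the set of weights on any proper face of the convex hull.

Suppose $M=O_n^0\times B$. Relation (1) shows that $B$ has no two independent vectors. So $B=\Delta_2$ or $B=O_1^0$. In the second case $n=1$ by symmetry.

Otherwise all factors are minuscule. Suppose $M=A\times B$, where $A$ is $O_n$ ($n\ge3$), $J(5,2)$, $J(6,2)$ or $H_5$. No proper face of $M$ may contain $O_3\times\Delta_2$. So $B=\Delta_2$, and no proper face of $A$ contains $O_3$. This forces $A=O_n$.

It remains to treat products of simplices. With at least three factors, the condition on facets leaves $\Delta_2^3$, $\Delta_2^4$ and $\Delta_3\times O_2$. The last has the bad circuit
$$2[t_1+f_1]=2[t_2+f_1]+2[t_3+f_2]+[t_1+f_2]+3[t_1-f_2].$$

In $\Delta_m\times\Delta_n$ there is the circuit
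$$n\sum_{i>1}[t_i+s_1]+m\sum_{j>1}[t_1+s_j]=(mn-m-n)[t_1+s_1].\tag{2}$$
For $2\le m<n$ it is bad unless $mn-m-n\le\gcd(m,n)$, that is, unless $(m,n)=(2,3)$ or $(2,4)$. For $m=n\ge5$, writing $ij$ for $t_i+s_j$, we have the bad circuit
$$[11]+[12]+[13]-2[14]+[24]+2[34]-[35]+[45]+[55]+\sum_{i>5}[ii]=0.$$
This proves necessity. ∎

In particular:
$$\Delta_m\times O_2\ (m\ge3),\qquad O_n\times O_2\ (n\ge3),\qquad O_1^0\times O_2\qquad\text{are not HN.}\tag{3}$$

## 4. The listed modules are normal

### Family (A)

The first module in (A) has nonzero weights
$$R_r=\{\pm1\}^r\cup\{\pm2\varepsilon_1,\dots,\pm2\varepsilon_r\}.$$
They generate a lattice of covolume $2^{r-1}$. By a *frame* we mean, up to signs, the basis $\{2\varepsilon_j\}$. For $r=4$ there are two more frames: the orthogonal bases $K_0$ and $K_1$ formed by the vertices with an even and an odd number of minus signs.

Every basis in $R_r$ other than a frame is a lattice basis. For $r\le3$ this is a direct computation of determinants. For $r=4$, all vectors have length 2 and all determinants are multiples of 8. By Hadamard's inequality, a determinant exceeds 8 in absolute value only for an orthogonal basis, and these are the frames.

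In a frame, all remaining vectors of $R_r$ have coordinates $\pm\frac12$. A vector with a large coefficient in a circuit is not an integer combination of the others. Hence the only circuits with a large coefficient are
$$2[v]=\sum_{b\in\text{frame}}\pm[b].\tag{4}$$
So $R_r$ is HN. Note that $R_4$ is a root system of type $D_4$.

The nonzero weights of the second module in (A) lie in
$$\{\pm1\}^4\cup\{\pm\varepsilon_1,\pm2\varepsilon_1,\pm2\varepsilon_2,\pm2\varepsilon_3\}.$$
Take a circuit of at least three vectors containing $\varepsilon_1$, and replace $\varepsilon_1$ by $2\varepsilon_1$. The result avoids $\pm2\varepsilon_4$, so by (4) only $2\varepsilon_1$ can have a large coefficient. Going back doubles just that coefficient. So this set is HN too.

### Family (B)

We prove by induction that *each circuit has at most one large coefficient, and it is never on a root of an active factor*. For the initial module this follows from (4).

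Let $M$ be the old weight set, $N$ the set of new weights, and $\rho=2e\in M$ the root of the chosen factor. Then $\mathbb QM\cap\mathbb QN=\mathbb Q\rho$. All circuits of $N\cup\{\pm\rho\}$ have coefficients $\pm1$:

- In (B1) and (B3), $N=\{\pm e\pm f_i\}$; in (B3) the weights $\pm e$ are already in $M$. Apart from opposite pairs, the circuits are, up to signs, $[e+f_i]+[e-f_i]=[\rho]$ and differences of two such relations.
- In (B2), $N\cup\{\pm\rho\}$ is $R_3$ with one axis removed, and (4) applies.

Consider a circuit meeting both $M$ and $N$. Its part in $N$ is a multiple of an expression $\rho=\sum\pm[n]$. Its part in $M$ either is a single vector $\pm\rho$, or forms a circuit of $M$ together with $\rho$. In that circuit $\rho$ has coefficient $\pm1$. So all new weights have coefficient $\pm1$ and the old coefficients are unchanged. This completes the induction.

### Family (C)

Let $\pm e_i$ and $\pm g_i$ be the weights of $P_i$ and $P_i'$. Take a circuit. The terms from the $i$th triple tensor product have total $g_i$-coordinate zero. So they sum to $2a_ie_{i-1}+2b_ie_i$ for some $a_i,b_i$.

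Suppose $a_i=0$. Give the $i$th product its own new copy of the factor $P_{i-1}$. The relation still holds and is still a circuit. It now lies in a module of type (B), so it is not bad. The same applies if $b_i=0$.

Now let all $a_i,b_i$ be nonzero. Each product contributes at least two vectors, and a circuit has at most $2k+1$ vectors. If a product contributes two vectors, both coefficients have absolute value $|a_i|=|b_i|$. If it contributes three, the absolute values are $|a_i|$, $|b_i|$ and $|a_i\pm b_i|$. There are two cases.

- Each product contributes two vectors, and there is at most one further vector, on some line $\mathbb Qe_j$. Cancellation of the other $e_i$ lets us scale so that all $|a_i|=|b_i|=1$. The further coefficient is then $\pm2$ or $\pm4$.
- One product contributes three vectors and there is no further vector. Again we may take all $|a_i|=|b_i|=1$. One coefficient is $\pm2$ and the others are $\pm1$.

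In both cases there is at most one large coefficient.

### Families (D) and (E)

Restriction to a subgroup of maximal rank does not change the weights. So Theorem 0 covers (D). It also covers the $\mathrm{SL}_3^2$-module in (E), which is the restriction of the 26-dimensional module of $F_4$.

The rows for $\mathrm{SL}_2\times\mathrm{SL}_4$ and $\mathrm{SL}_2\times\mathrm{Sp}_6$ have the roots of $D_4$ as nonzero weights.

The quotient of $H_n$ by $(1,\dots,1)$, for $n=5,6$, gives the weights of $\Lambda^2\oplus\Lambda^4$. For $n=5$, a further quotient by $t_4+t_5$ gives the row for $\mathrm{SL}_2\times\mathrm{SL}_3$. These sets are HN by Corollary 2.2.

After rescaling, both $\mathrm{SL}_2^2$-modules have nonzero weights $(\pm2,\pm1)$, $(0,\pm1)$, $(\pm2,0)$, $(\pm1,0)$. The absolute values of the circuit coefficients are $(1,1)$, $(2,1)$, $(1,1,1)$, $(2,1,1)$ or $(4,1,1)$.

The sets $\{\pm t_i\}$, $\{\pm1,\pm2,\pm4\}$ and $\{\pm1,\pm3\}$ clearly have no bad circuit. Each remaining entry has the weights of a module in Theorem 0. ∎

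## 5. Necessity for simple groups

Every simple summand occurs in Theorem 0. We exclude the pairs of summands that Theorem 1 does not allow.

**$\mathrm{SL}_2$.** The weights 2 and 3 form a bad circuit.

**The adjoint module of $\mathrm{SL}_n$, $n\ge3$.** Any other summand has a fundamental weight $\pi$ among its weights. The coordinates of $\pi$ in the simple roots are positive, not all integers, and not all equal. So $\pi$ and the simple roots form a bad circuit.

**$\mathrm{SL}_3$.** The relation $[2t_1]+2[t_2]=2[-t_3]$ shows that $\mathrm{Sym}^2\Bbbk^3$ cannot occur with $\Bbbk^3$ or with its own dual.

**$\mathrm{SL}_5$ and $\mathrm{SL}_6$.** The relation
$$[t_1+t_2]+[t_1+t_3]-[t_2+t_3]-2[t_1+t_4]+2[t_4]=0$$
excludes $\Lambda^2\oplus\Lambda^1$. For $\mathrm{SL}_6$, replacing $2[t_4]$ by $2[t_4+t_5]+2[-t_5]$ excludes $\Lambda^2\oplus\Lambda^5$. For $\mathrm{SL}_5$, the relation
$$2[t_1+t_4]+2[t_1+t_5]-[t_1+t_2]-[t_1+t_3]=3[-t_2-t_3]$$
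excludes $\Lambda^2\oplus\Lambda^3$. For $\mathrm{SL}_6$, put $x_i=t_1+t_2+t_3+t_4-t_i$. Then
$$3[t_1]=[x_2]+[x_3]+[x_4]+2[-x_1],\qquad 3[t_1+t_2]=2[x_3]+2[x_4]-[x_1]-[x_2].$$
Together with their duals, these show that $\Lambda^3$ occurs only alone.

**$\mathrm{Spin}_5$.** The relation $2[f_1]=[f_1+f_2]+2[(f_1-f_2)/2]$ excludes the adjoint module with the spin module.

**$\mathrm{Sp}_6$, $\mathrm{Sp}_8$, $\mathrm{Spin}_8$.** A standard module together with the second fundamental module contains the root system $B_3$. This is not HN by Theorem 0. For $\mathrm{Spin}_8$, triality covers the half-spin modules.

**$\mathrm{Spin}_{2n}$, $n=5,6$.** The two half-spin modules together have the spin weights of $B_n$, which are not HN. A half-spin module cannot occur with the vector module. Indeed, with $w_i=(1,\dots,1)-2\varepsilon_i$, we have the bad circuit
$$(n-2)[-2\varepsilon_1]=(n-3)[w_1]-\sum_{i>1}[w_i].\tag{5}$$

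Every remaining sum is covered by (A), (D) or (E). ∎

## 6. Non-simple groups: the bounded cases

Let $G$ be non-simple, and let $V$ be indecomposable and normal, with weight set $M$. Add to $V$ every simple module whose highest weight lies in $M$; this does not change $M$. Then delete trivial and repeated summands. From now on, "summand" means simple summand.

A summand is *mixed* if at least two simple factors act on it. Mixed summands belong to the list in Theorem 2(b).

For a set $I$ of simple factors, let $E_I$ be the span of their roots, and put $M_I=M\cap E_I$. A factor $H\in I$ is an *exit* of $I$ if it acts on a summand on which some factor outside $I$ also acts. By indecomposability, a nonempty set with no exit contains all factors.

**Lemma 6.1.** *Let $\alpha$ be a root of an exit of $I$. Suppose $\alpha=\sum c_i[x_i]$ with independent $x_i\in M_I$. Then all $c_i$ are integers, and there is no pair $c_i\ge2$, $c_j\le-2$.*

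*Proof.* The summand in the definition of an exit has weights $y,y'\notin E_I$ with $y-y'=\alpha$. So $[y]-[y']=\sum c_i[x_i]$ is a circuit. If either assertion fails, it is bad. ∎

Applied to a single factor $\mathrm{SL}_2$, the lemma excludes $\mathrm{Sym}^3P$ and $\mathrm{Sym}^4P$.

**Lemma 6.2.** *Suppose $E_I\cong\mathbb Q^4$ and, in suitable linear coordinates, $M_I\supset K=\{\pm1\}^4$. Then $I$ contains all factors, and every nonzero weight outside $K$ is $\pm\frac2d\varepsilon_j$ for an integer $d\ge1$. Values $d\ge2$ occur on at most one axis, and on none if all four axes carry nonzero weights.*

*Proof.* Call $v\ne0$ *admissible* if, in each basis contained in $K$, one of the following holds:

- its coordinates are integers and at most one is large;
- its coordinates lie in $\{0,\pm1/d\}$ for some integer $d\ge1$.

Since $K=-K$, nonzero elements of $M_I$ are admissible. By Lemma 6.1, roots of exits are admissible and have integer coordinates in every such basis.

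Let $v$ be admissible. By symmetry, assume $v_1\ge v_2\ge v_3\ge v_4\ge0$. We have
$$\begin{aligned}2v={}&(v_1+v_2)(1,1,-1,-1)+(v_1+v_3)(1,-1,1,1)\\&+(v_2+v_4)(-1,1,1,1)+(v_3-v_4)(-1,1,1,-1).\end{aligned}$$
If $v_2=0$, then $v=\frac2d\varepsilon_1$. If $v_2>0$, the first three coefficients are positive and the first is the largest. So $v_1+v_3=v_2+v_4=2/d$, which gives $v_1=v_2$ and $v_3=v_4$. It follows that $v=\frac1d(1,1,1,1)$ or $v=(2,2,0,0)$. Now
$$\begin{aligned}(1,1,1,1)&=2(1,1,1,-1)-(-1,1,1,-1)-(1,-1,1,-1)-(1,1,-1,-1),\\(2,2,0,0)&=2(1,1,1,1)-2(1,-1,1,1)+(1,-1,-1,1)+(1,-1,1,-1).\end{aligned}$$
These force $d=1$ in the first case and exclude the second.

So an admissible vector lies in $K$ or is $\pm\frac2d\varepsilon_j$. Each such vector has non-integer coordinates in $K_0$ or in $K_1$. Hence $I$ has no exit.

Finally, let $x_j=\pm\frac2{d_j}\varepsilon_j$ be weights. Two of them give a circuit $d_1[x_1]-d_2[x_2]=[y]+[y']$ with $y,y'\in K$. Four of them give a circuit $\sum d_j[x_j]=2[y]$ with $y\in K$. These prove the last assertion. ∎

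In particular, **if $V$ contains some $S(n_1,\dots,n_k)$ with $r=4$, then $V$ is covered by (A).** Indeed, $\frac2d\varepsilon_j$ is in the weight lattice only if $d=1$, or if $d=2$ and the coordinate belongs to a factor with $n_i=3$.

**Lemma 6.3.** *Suppose the factors in $I$ form, up to isogeny, a maximal rank subgroup of $\mathrm{Spin}_{12}$, and $V$ contains the restriction of a half-spin module. Then $I$ contains all factors. Moreover, $M$ contains no root of $D_6$, no half of such a root, and no weight of $U_{12}$.*

*Proof.* Restriction to $\mathrm{Spin}_6^2$ shows that the half-spin weights contain $\Delta_4\times\Delta_4$. In this set,
$$t_2-t_1=[t_3+s_1]+[t_3+s_2]+[t_3+s_3]-2[t_3+s_4]+2[t_2+s_4]+[t_4+s_4].$$
All roots of $D_6$ are conjugate, so each has such an expression by independent half-spin weights. Now apply Lemma 6.1, Lemma 2.1 and (5). ∎

### 6.4. Summands $\Bbbk^m\otimes\Bbbk^n$

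We treat the four cases in order, each time assuming that the earlier ones do not occur. Let $I$ consist of the two factors. When $m=2$, the weights are written $t_i\pm e$.

**Case $(2,3)$.** We have
$$2e=\tfrac23\sum_i[t_i+e],\qquad t_1-t_3=[t_2+e]+\tfrac12[t_1+e]+\tfrac32[t_1-e].$$
So $I$ has no exit, and neither adjoint module occurs.

By (1), $t_i\notin M$. This excludes $\Bbbk^3$ and $(\mathrm{Sym}^2\Bbbk^3)^*$. The relation
$$3[2t_1]=4[t_1+e]-2[t_2+e]-2[t_3+e]$$
excludes $\mathrm{Sym}^2\Bbbk^3$. Relation (2) has several large coefficients, which excludes the dual summand $(2,3^*)$. So $V$ is covered by (E).

**Case $(3,3)$.** We have
$$3t_1=2[t_1+s_1]-2[t_2+s_1]+[t_2+s_2]-[t_3+s_2].$$
Hence $\pm t_1\notin M$. If the first factor were an exit, it would share a summand with a third factor $\mathrm{SL}_3$. Then $3t_1=\pm\sum_{j=1}^3[\pm t_1+u_j]$ for weights $u_j$ of that factor, which again gives a bad circuit. By symmetry, $I$ has no exit and all unmixed summands are adjoint.

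By (3), the only other possible mixed summand is $(3^*,3^*)$. The two adjoint modules cannot both occur, since in terms of simple roots
$$3[t_1+s_1]=2[\alpha_1]+[\alpha_2]+2[\beta_1]+[\beta_2].$$
So $V$ is covered by (E).

**Case $(4,4)$.** The expression for $t_2-t_1$ in Lemma 6.3 shows that $I$ has no exit and that no adjoint module occurs. Put $\alpha_i=[t_i+s_i]-[t_{i+1}+s_i]$ for $i=1,2,3$. These six weights are independent. The identities
$$4t_1=3\alpha_1+2\alpha_2+\alpha_3,\qquad 2(t_1+t_2)=\alpha_1+2\alpha_2+\alpha_3$$
exclude the other unmixed summands. By (3), only $(4^*,4^*)$ can be added. This gives (D) for $\mathrm{Spin}_6^2$.

**Case $(2,4)$.** Since $2e=\frac12\sum[t_i+e]$, the factor $\mathrm{SL}_2$ is not an exit. Relation (1) excludes $\Bbbk^4$. The following bad circuits exclude, in turn, $(\Bbbk^4)^*$, the adjoint module, and every $P'\otimes\Lambda^2\Bbbk^4$. Here $P'$ has weights $\pm f$, and $f=e$ is allowed.
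$$\begin{gathered}2[t_1+e]+2[t_2+e]+3[t_4-e]=2[-t_3]+[t_4+e],\\
2[t_1+e]+2[t_1-e]=3[t_1-t_2]+2[t_2-t_3]+[t_3-t_4],\\
2[t_1+e]+2[t_2-e]+[t_1+t_3+f]=2[t_1+t_2+f]+[t_1+t_3-f].\end{gathered}$$

Suppose $G=\mathrm{SL}_2\times\mathrm{SL}_4$. The possible summands are $(2,4)$, $(2,4^*)$, $(3,1)$, $(2,1)$ and $(1,6)$. The last two are incompatible, since $2[t_1+e]=2[e]+\sum_{j>1}[t_1+t_j]$. So $V$ is covered by (A) with $(n_1,n_2)=(3,6)$.

Otherwise, by (3), $\mathrm{SL}_4$ shares a summand with exactly one further $\mathrm{SL}_2$, which again is not an exit. The mixed summands are then $P\otimes\Bbbk^4$ and $P'\otimes(\Bbbk^4)^*$. We have
$$\begin{gathered}6f=2\sum_{j>1}[f-t_j]-[t_1+e]-[t_1-e],\\
3[t_3+t_4]=2[f-t_2]-[f-t_3]-[f-t_4]-[t_1+e]-[t_1-e].\end{gathered}$$
The first identity shows $f,2f\notin M$, and by symmetry $e,2e\notin M$. The second excludes $\Lambda^2\Bbbk^4$. This gives (D) for $\mathrm{Spin}_4\times\mathrm{Spin}_6$.

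### 6.5. Two factors $\mathrm{SL}_2$

Let $I$ consist of two factors $\mathrm{SL}_2$, and write weights in the basis of fundamental weights. A mixed summand for these two factors has highest weight $(a,b)$ with $a,b\in\{1,2\}$. There is at most one such summand, because of the bad circuits
$$\begin{gathered}4[1,1]=3[2,1]+[-2,1],\qquad4[1,2]=5[2,1]+3[-2,1],\\4[1,2]=3[2,2]+[-2,2],\qquad2[2,0]=[2,2]+2[1,-1].\end{gathered}$$
If $(a,b)=(2,2)$, then $I$ has no exit, since $(2,0)=\frac12[2,2]+\frac12[2,-2]$.

Now let $G=\mathrm{SL}_2^2$. If $(a',0)$ and $(0,b')$ are nonzero dominant weights in $M$, then
$$[a,b]=\tfrac a{a'}[a',0]+\tfrac b{b'}[0,b'].$$
This is bad if both ratios equal 2, or if exactly one equals $\frac12$. So, up to symmetry, the highest weights of the unmixed summands lie in one of the following sets.

| $(a,b)$ | Unmixed highest weights | Covered by |
|---|---|---|
| $(1,1)$ | $(1,0),(0,1)$ | (A) |
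| $(1,1)$ | $(2,0),(0,2)$ | (A) |
| $(1,1)$ or $(2,1)$ | $(0,1),(0,2)$ | (B) |
| $(2,1)$ | $(1,0),(2,0),(0,1)$ | (E) |
| $(2,2)$ | $(1,0),(2,0),(0,2)$ | (E) |

## 7. Non-simple groups: necklaces and trees

We may now assume that $G$ has rank at least 3. We may also assume that $V$ contains no $S(n_1,\dots,n_k)$ with $r=4$ and no summand from §6.4. Every mixed summand is then of one of three kinds:

- a *square* $P\otimes P'$;
- a *cube* $P\otimes P'\otimes P''$;
- a *twig* $P\otimes U$, where $U$ is a standard module of $H=\mathrm{Spin}_m$ ($m=3$ or $m\ge5$) or of $H=\mathrm{Sp}_{2n}$ ($n\ge2$).

We call $H$ the *leaf* of the twig and the other factor its *hub*. Here $\mathrm{Spin}_5=\mathrm{Sp}_4$ has two standard modules, and $\mathrm{Spin}_8$ has three.

### 7.1. Twigs

**Lemma 7.1.** *Unless $V$ is covered by (D) or (E), the leaf of a twig acts on no other summand, with one exception: if $H=\mathrm{Sp}_4$ and $\dim U=4$, the 5-dimensional module of $H$ may also occur.*

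*Proof.* The twig has weights $\pm e\pm f_i$ for $1\le i\le n$, and also $\pm e$ if $\dim U$ is odd. Let $I$ consist of its two factors, and let $Y$ be another summand on which $H$ acts.

If $\dim U$ is odd, the root $f_1=\frac12[e+f_1]-\frac12[e-f_1]$ shows that $H$ is not an exit of $I$.

Suppose $H=\mathrm{Spin}_3$. Then the hub is an exit. By §6.5, $Y$ is unmixed, so it has a weight $f_1/d$ with $d\in\{1,2\}$. But $2e=2[e+f_1]-2d[f_1/d]$ contradicts Lemma 6.1. So $n\ge2$.

The relation $2[f_1]=2[e+f_1]-[e+f_2]-[e-f_2]$ shows that $f_1\notin M$.

Next let $U$ be the vector module of $\mathrm{Spin}_m$, and let $s$ be a spin weight. We claim that $s,e+s\notin M$. Changing signs of the $f_i$, we may take $s=\frac12\sum f_i$. For $a\in\{0,1\}$ and $p=a+n/2$,
$$2[ae+s]=\sum_{i<n}[f_i-e]+p[e+f_n]+(p-1)[e-f_n].$$
After clearing denominators this is bad whenever $p>1$. The only other case is $m=5$, $a=0$. There $[e+f_1]+[e+f_2]=2[e]+2[s]$ is bad.

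*Suppose $Y$ is mixed.* Then $Y$ is a twig $P'\otimes U'$, and $P'\ne P$ by the claim. So $H$ is an exit for both twigs, and $\dim U$ and $\dim U'$ are even.

If $U'=U$, then (3) gives $n=2$. So $V$ contains $S(4,5)$, contrary to our assumption.

If $U'\ne U$, then $H=\mathrm{Spin}_8$, and the two twigs form the restriction of a half-spin module of $\mathrm{Spin}_{12}$. Lemma 6.3 gives $G=\mathrm{SL}_2^2\times\mathrm{Spin}_8$. It also excludes $P$, $P'$, $P\otimes P'$ and the adjoint modules. Further twigs and the 8-dimensional modules of $H$ were excluded above. So $V$ is in (D).

*Suppose $Y$ is unmixed.* By Theorem 0 and the exclusions above, $n\le4$ and $Y$ has the weights $\pm f_i\pm f_j$, $i\neq j$. Together with the twig, these form a root system $D_{n+1}$.

- For $n=4$, this is not HN by Theorem 0.
- For $n=3$, Lemma 6.2 shows that there are no other nonzero weights. We obtain the last two rows of (E).
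- For $n=2$, the relation $2[e+f_1]-2[e+f_2]=[2f_1]-[2f_2]$ excludes the adjoint module of $\mathrm{Sp}_4$. This leaves the stated exception. ∎

Assume from now on that the conclusion about leaves holds. Then $M=-M$. An exceptional twig together with its 5-dimensional module will be called a *heavy twig*.

### 7.2. The hypergraph

Let $\Gamma$ be the hypergraph whose vertices are the factors $\mathrm{SL}_2$ that are not leaves, and whose edges are the squares and cubes. It is connected. Write $\pm e_v$ for the weights of $P_v$.

Two edges share at most one vertex. Indeed, two cubes with two common vertices form $S(3,3,4)$. A square inside a cube gives $O_1^0\times O_2$, contrary to (3).

If $v$ acts on a summand $Y$, we can *expand* $2e_v$ in weights of $Y$ as
$$2[e_v],\qquad[2e_v],\qquad\text{or}\qquad[e_v+z]+[e_v-z].$$
The three forms correspond to $Y=P_v$, $Y=\mathrm{Sym}^2P_v$, and $Y$ mixed. In the last case we choose $z$ with a nonzero component in every other factor of $Y$.

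**Triangles of squares.** Let $a,b,c$ be pairwise joined by squares. The relation
$$2[e_a]=2[e_a+e_b]-[e_b+e_c]-[e_b-e_c]$$
excludes $P_a$, and likewise $P_b$ and $P_c$. Suppose $a$ and $b$ both act on further summands. Use these to expand $2e_a$ and $2e_b$ in
$$2e_a-2[e_a+e_c]+2[e_b+e_c]-2e_b=0.$$
The result is a bad circuit unless the two vectors $z$ are proportional. That happens only for squares $\{a,d\}$ and $\{b,d\}$. But then the 4-cycle $a,d,b,c$ forms $S(4,4)$, which is excluded.

So two vertices of the triangle, say $b$ and $c$, act on nothing else. The three squares form $(P_a\otimes S_4)\oplus U_4$, which has the same nonzero weights as a heavy twig. We delete $b$ and $c$ from $\Gamma$ and call this a heavy twig at $a$ as well. Now $\Gamma$ has no triangle of squares.

**Paths of cubes.** A path or cycle in $\Gamma$ is *loose* if the third vertices of its cubes are distinct and do not lie on it. Take a loose path of cubes $\{v_{i-1},v_i,g_i\}$ from $u=v_0$ to $w=v_l$. Then
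$$2e_u-2e_w=\sum_{i=1}^l\big([e_{v_{i-1}}-e_{v_i}+e_{g_i}]+[e_{v_{i-1}}-e_{v_i}-e_{g_i}]\big),\tag{6}$$
and the weights on the right are independent. They remain independent if one pair $[x-y+g]+[x-y-g]$ is replaced by the equal expression
$$2[x-y+g]-[x+y+g]-[-x-y+g].\tag{7}$$

*No loose cycle contains both a square and a cube.* To see this, sum $2e_{v_{i-1}}-2e_{v_i}$ around the cycle. Use $2[e_{v_{i-1}}-e_{v_i}]$ for each square, (7) for one cube, and the pairs in (6) for the other cubes. The result is a circuit with two large coefficients.

### 7.3. The case in which $\Gamma$ has a cycle

Take a shortest cycle, of length $k\ge3$. By minimality it is loose.

Suppose it consists of squares. We have eliminated $k=3$, and $k=4$ gives $S(4,4)$. For $k\ge5$, five consecutive vertices give the bad circuit
$$[e_2+e_1]+[e_2-e_1]-2[e_2+e_3]+2[e_3+e_4]-[e_4+e_5]-[e_4-e_5]=0.$$
So the cycle consists of cubes $\{v_{i-1},v_i,g_i\}$. Let $I$ be the set of their $2k$ vertices.

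Apply (6) around the cycle, changing the sign of $e_{v_k}=e_{v_0}$ in the last pair. This writes $4e_{v_0}$ as a sum of $2k$ independent weights. By Lemma 6.1 and symmetry, no $v_i$ is an exit of $I$.

Next write
$$2e_{g_1}=2[e_{g_1}+e_{v_0}-e_{v_1}]+(2e_{v_1}-2e_{v_0}),$$
and expand the last term along the other $k-1$ cubes, using (7) once. The weights are independent, two coefficients equal 2, and the others are $\pm1$. Since $M=-M$, no $g_i$ is an exit, and $e_{g_i},2e_{g_i}\notin M$. Thus $I$ contains all factors.

Any two vertices $u,w\in I$ are joined by a loose path of these cubes. Hence there is no square. By (6), $P_u$ and $P_w$ cannot both occur. So if there is no further cube, $V$ is covered by (C).

Suppose there is a further cube. Assign each of its three vertices to a cube of the cycle that contains it. Two of the assigned cubes are at cyclic distance at most $k/3$. This gives a cycle of length at most $k/3+2$, so $k=3$.

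Since edges share at most one vertex, the further cube is $\{g_1,g_2,g_3\}$. Pair each $g_i$ with the vertex $v_j$ outside the $i$th cube. The four cubes are then the ways of choosing one vertex from each pair with an even number of $v$'s. So they form the restriction of a half-spin module to $\mathrm{Spin}_4^3$. By Lemma 6.3 there is no unmixed summand, and $V$ is in (D).

### 7.4. The case in which $\Gamma$ has no cycle

Call a vertex *bare* if it acts on only one summand. A *heavy piece* is one of the following:

- a summand $P_u$, with vertex $u$;
- a heavy twig, with its hub as vertex;
- an edge of $\Gamma$ with no bare vertex.

**Claim.** *There is at most one heavy piece.*

For a vertex $u$ of a heavy piece $A$, we express $2e_u$, in the three cases respectively, as
$$2[e_u],\qquad 2[e_u+f_1]-[f_1+f_2]-[f_1-f_2],\qquad 2\Big[\sum_{v\in A}e_v\Big]-\sum_{v\in A\setminus u}2e_v.\tag{8}$$
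In the last case each $2e_v$ is expanded using a summand other than $A$. Since $\Gamma$ has no cycle, the weights in each expression are independent.

Suppose there are two heavy pieces. Choose one, $A$, of the form $P_u$ if possible. Let $A'$ be a nearest other heavy piece, and let $u\in A$ and $w\in A'$ be their nearest vertices. The path from $u$ to $w$ consists of cubes, because a square on it would be a nearer heavy piece.

Substitute (8) for $2e_u$ and $2e_w$ in (6). This equates two expressions for $2e_w$ by independent weights. Since $\Gamma$ has no cycle, their spans meet only in $\mathbb Qe_w$, so we obtain a circuit. Its coefficients are $\pm1$ or $\pm2$, and at least two are $\pm2$. It is therefore bad unless all are $\pm2$.

In that case $u=w$, neither piece is a heavy twig, and one piece is an edge whose other vertices $v$ were all expanded using $P_v$. By our choice of $A$, the summand $P_u$ occurs too. So $P_u$ and $P_v$ occur for two vertices of one edge.

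If that edge is a cube, (6) gives a bad circuit. If it is a square, then one vertex, say $u$, is an exit of $\{u,v\}$, because the rank is at least 3. But $2e_u=2[e_u+e_v]-2[e_v]$ contradicts Lemma 6.1. This proves the claim.

It remains to build $V$ as in (B). If there is a heavy piece, take the following initial module of type (A).

| Heavy piece | $(n_1,\dots,n_k)$ |
|---|---|
| $P_u$ | $(3)$ |
| square | $(3,3)$ |
| cube | $(3,3,3)$ |
| heavy twig | $(3,4)$ or $(3,5)$ |

If there is none, start with $(3)$ at a vertex that is not bare. If all vertices are bare, $V$ is a single summand and any vertex will do.

Now add the remaining edges in order of distance from the start. Each is attached at an active vertex and has a bare vertex among its new vertices. A square is added by (B1) with $n=1$. A cube is added by (B2), taking $P''$ at a bare vertex.

Every non-bare vertex becomes active in this process, so all summands $\mathrm{Sym}^2P_v$ are accounted for. The remaining twigs with $\dim U$ even are added by (B1). A twig at $u$ with $\dim U$ odd has the weight $e_u$. So $P_u$ is a summand, it is the unique heavy piece, and (B3) applies.

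Hence $V$ is covered by (B). This completes the proofs of Theorems 1 and 2. ∎
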